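\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\operatorname{E}}
\newcommand{\OPT}{\mathit{OPT}}
\title{Prophet Secretary: The Optimal Thresholds from the Expected Maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the prophet secretary problem, independent values arrive in random order and a seller may accept one of them. Esfandiari, Hajiaghayi, Liaghat and Monemizadeh showed that thresholds fixed in advance, using nothing but the expected maximum $\OPT$, earn a $1-1/e$ fraction of $\OPT$ in the limit. The best ratio of such thresholds was recently shown to lie between $0.6902$ and $0.694451$.

We determine this ratio exactly. It is a constant $\alpha^*\approx0.6944$ given by an explicit recursion. We show that
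\begin{itemize}
\item non-increasing, non-adaptive thresholds achieve $\alpha^*$ for every number $n$ of values if they are randomized, and $\alpha^*-o(1)$ if they are deterministic; and
\item no thresholds computed from $n$ and $\OPT$ achieve more as $n$ grows, even if they are randomized and non-monotone.
\end{itemize}
Thus $\alpha^*$ is the optimal welfare guarantee of sequential posted prices for a seller who knows only $n$ and $\OPT$. The proof is not computer-assisted.
\end{abstract}

\section{Introduction}
A seller who posts prices rarely knows the value distribution of each customer. She may still have a good estimate of one number, the expected value of the best offer. We ask how much of this value she can secure from that number alone.

\paragraph{Prophet Inequality.}
Let $X_1,\dots,X_n$ be independent and nonnegative, with $0<\OPT=\E[\max_iX_i]<\infty$. If the values arrive in a fixed order, the best competitive ratio is $1/2$ \cite{KS}. The single threshold $\OPT/2$ attains it \cite{KW}, so further knowledge of the distributions does not improve the worst case.

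\paragraph{Prophet Secretary.}
Esfandiari, Hajiaghayi, Liaghat and Monemizadeh \cite{EHLM} let the values arrive in uniformly random order. Their main theorem gives $n$ non-increasing thresholds, each a fixed multiple of $\OPT$, whose ratio tends to $1-1/e$. Ehsani et al.\ \cite{EHKS} gave the continuous-time version, with threshold $(1-e^{t-1})\OPT$ at time $t$.

The closest work to ours is by Feng, Jin, Wu and Xiang \cite{FJWX}. They obtain $0.6902$ with a piecewise linear threshold curve. They also prove an upper bound of $0.694451$ for continuous curves that decrease strictly to zero, and Li \cite{Li} extends it to random curves of that kind. We close the gap.

\subsection{Further Related Work}
\paragraph{Known Distributions.}
With full knowledge of the distributions, the ratio $1-1/e$ was first beaten in \cite{ACK}, and then raised to $0.669$ \cite{CSZ}, $0.6724$ \cite{Harb} and $0.688$ \cite{CHLT}. Singhal \cite{Singhal} recently found the sharp constant $0.72263\ldots$. For non-adaptive thresholds tailored to each distribution, the optimum lies between $0.7221$ and $0.7223$ \cite{NA}.

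\paragraph{Using Rejected Values.}
Li \cite{Li} reports a ratio slightly above $0.70$ for an algorithm that knows only $\OPT$ but compares each value with the rejected ones. A posted-price seller does not see those values. We do not use that result.

\section{Our Contributions}
Let $Z$ be the continuous solution on $[0,\frac12]$ of
\begin{equation}\label{eq:Z}
Z(t)=\min_{0\le s\le t}\frac{1+Z(s)\bigl(s-(t-s)^2/2\bigr)}{1-t+s},
\end{equation}
continued along its tangent line on $[\frac12,1]$. Section~\ref{sec:curve} shows that $Z$ is well defined, increasing and convex, with $Z(0)=1$. Put
\begin{equation}\label{eq:K}
K=\min_{0<s\le1}\frac{1+Z(s)\bigl(s-(1-s)^2/2\bigr)}{s},\qquad
\alpha^*=1-\frac1K,\qquad \theta(t)=1-\frac{Z(t)}K .
\end{equation}
For comparison, the thresholds of \cite{EHLM,EHKS} correspond to $Z(t)=e^t$ and $K=e$.

\begin{center}\fbox{\begin{minipage}{0.85\linewidth}
\textbf{Algorithm Optimal Thresholds}\\
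\textbf{Input:} $n$, $\OPT$, and the values in random order.
\begin{enumerate}
\item Draw $n$ independent uniform numbers in $[0,1]$ and sort them as $t_1\le\dots\le t_n$.
\item Set $\tau_k=\theta(t_k)\cdot\OPT$ for every $k$.
\item Accept the value at the first step $k$ at which it is at least $\tau_k$.
\end{enumerate}
\end{minipage}}\end{center}

\begin{theorem}\label{thm:main}
We have $0.6944<\alpha^*<0.6945$. For every $n$, Algorithm Optimal Thresholds has competitive ratio at least $\alpha^*$. With $\varepsilon=\sqrt{(\ln n)/n}$, the deterministic thresholds $\tau_k=\theta((k/n-\varepsilon)^+)\cdot\OPT$ have ratio at least $\alpha^*-O(\sqrt\varepsilon)$.
\end{theorem}

\begin{theorem}\label{thm:hard}
For every $\epsilon>0$ and all large $n$, no sequence of thresholds that depends only on $n$, $\OPT$ and internal randomness has competitive ratio $\alpha^*+\epsilon$.
\end{theorem}

\begin{remark}
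Theorem~\ref{thm:hard} covers all sequential posted prices based on $n$ and $\OPT$. Such a seller observes only refusals and the names of customers. If the distributions are assigned to the names at random, the names are just internal randomness. The theorem does not cover algorithms that use rejected values, and we do not determine their optimal ratio.
\end{remark}

The main contribution is Theorem~\ref{thm:main}. The numerical upper bound was known for regular curves \cite{FJWX,Li}, and our use of concavity to handle randomization follows \cite{Li}. We split the reward into a price and a surplus as in \cite{EHLM,EHKS}, and account for very large values through the expected stopping time as in \cite{FJWX}.

The difficulty is that the maximum and the stopping time are negatively correlated, so it is not enough to analyze deterministic values. Our main tool is a merging inequality. On a time interval of length at most $1/2$, replacing several variables by their maximum lowers both the stopping rate and the surplus rate. This shows that an early stop is never harmful (Section~\ref{sec:early}). The inequality fails on longer intervals. To finish, we merge the variables into two groups, restart the merging at time $1/2$, and pay for the restart with the chance that both groups contain an acceptable value (Section~\ref{sec:main}).

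\section{Preliminaries}
Scale so that $\OPT=1$. We may assume that variable $i$ arrives at an independent uniform time $T_i\in[0,1]$ and faces the threshold $\theta(T_i)$. Its \emph{entry time} $s_i$ is the least $s$ with $X_i\ge\theta(s)$, and $s_i=1$ if there is none. The variable is \emph{active} if $T_i\ge s_i$. The algorithm stops at the arrival time $\sigma$ of the first active variable, and $\sigma=\infty$ if there is none.

For $G\subseteq[n]$ let $s_G=\min_{i\in G}s_i$, with $s_\emptyset=1$, and define
\[
p_G(t)=\Pr[s_G\le t],\quad P_G(t)=\int_0^tp_G=\E(t-s_G)^+,\quad
g_G(t)=\int_0^tZ'p_G=\E(Z(t)-Z(s_G))^+ .
\]
We write $i$ for $\{i\}$. The survival probability, the stopping rate and the surplus rate are
\[
S(t)=\prod_i(1-P_i(t)),\qquad \eta=-\frac{S'}S=\sum_i\frac{p_i}{1-P_i},\qquad Y=\sum_i\frac{g_i}{1-P_i}.
\]
Finally, let $\bar z=\E Z(s_{[n]})$ and $\lambda=K-Z(1)$, and put
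\[
Q(t)=\int_0^tS\,(\bar z+Y-Z'),\qquad I=Q(1)-\lambda S(1).
\]

\begin{proposition}\label{prop:red}
Let $V$ be the reward truncated at $\alpha^*$. Then
\[
\E V+\frac{\bar z}K\,\E\min(\sigma,1)=\alpha^*+\frac IK,
\]
and the expected reward is at least this quantity.
\end{proposition}
\begin{proof}
If $i$ is accepted, then $V=\theta(s_i)=\theta(\sigma)+(Z(\sigma)-Z(s_i))/K$. Integration by parts shows that the first term contributes $\alpha^*-(\int_0^1Z'S+\lambda S(1))/K$. The second contributes $\int_0^1SY/K$. Since $\E\min(\sigma,1)=\int_0^1S$, the identity follows.

Variable $i$ is reached with probability at least $\int_0^1S$, independently of $X_i$, and is then accepted if $X_i>\alpha^*$. The part of the reward above $\alpha^*$ is therefore accounted for by
\[
\sum_i\E(X_i-\alpha^*)^+\ge1-\E\min(\max_iX_i,\alpha^*)\ge1-\E\theta(s_{[n]})=\bar z/K.\qedhere
\]
\end{proof}

Our goal is to prove $I\ge0$ for all independent entry times.

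\begin{lemma}[Merging]\label{lem:merge}
Let $0\le t-a\le\frac12$, and put $P^a_G=\int_a^tp_G$ and $g^a_G=\int_a^tZ'p_G$. For every $G$,
\[
\sum_{i\in G}\frac{p_i(t)}{1-P_i^a}\ge\frac{p_G(t)}{1-P_G^a},\qquad
\sum_{i\in G}\frac{g_i^a}{1-P_i^a}\ge\frac{g_G^a}{1-P_G^a}.
\]
\end{lemma}
\begin{proof}
By induction we may take $G=\{1,2\}$, so $p_G=p_1+p_2-p_1p_2$. Let $q_1,q_2,q_G$ be the averages of $p_1,p_2,p_G$ over an interval $[u,t]\subseteq[a,t]$. The functions $p_i$ are non-decreasing, so $q_i\ge2P_i^a$. Chebyshev's integral inequality gives $q_G\le q_1+q_2-q_1q_2$ and $1-P_G^a\ge(1-P_1^a)(1-P_2^a)$. Hence
\[
\frac{q_1}{1-P_1^a}+\frac{q_2}{1-P_2^a}
=\frac{q_1+q_2-q_1P_2^a-q_2P_1^a}{(1-P_1^a)(1-P_2^a)}\ge\frac{q_G}{1-P_G^a}.
\]
The same argument with $q_i=p_i(t)$ gives the first claim. The second follows because the non-decreasing function $Z'$ is a nonnegative combination of indicators of intervals $[u,t]$.
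\end{proof}

\section{The Recursion Determines the Thresholds}\label{sec:curve}
In this section $d=t-s$ and $\beta=s-d^2/2$. Equation \eqref{eq:Z} says that
\[
H_t(s)=1+Z(s)\beta-Z(t)(1-d)
\]
has minimum zero on $[0,t]$.

\begin{lemma}\label{lem:Z}
Equation \eqref{eq:Z} has a unique continuous solution. On $[0,\frac12]$ its derivative is Lipschitz, and
\begin{equation}\label{eq:class}
Z(0)=Z'(0)=1,\qquad Z\le Z'\le\tfrac94,\qquad 1\le Z''\le6\ \text{a.e.}
\end{equation}
For $t>0$ the minimizer $s=\phi(t)$ is unique and lies in $(0,t)$. At this point $\beta>0$ and
\begin{equation}\label{eq:foc}
Z(t)=Z(s)(1+d)+Z'(s)\beta,\qquad Z'(t)=Z(t)+(Z(t)-Z(s))\frac d{1-d}.
\end{equation}
\end{lemma}
\begin{proof}
The right side of \eqref{eq:Z} defines an operator on $C[0,\frac12]$. It is a contraction, because $|\beta|/(1-d)\le\frac12$. The class \eqref{eq:class} contains $e^t$ and is closed under uniform limits. It suffices to show that the iterates of $e^t$ stay in it.

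Let $Z$ satisfy \eqref{eq:class}, let $z=z(t)$ be its image, and put $H(s)=1+Z(s)\beta-z(1-d)$. Below, $Z,Z',Z''$ are evaluated at $s$. We have
\begin{equation}\label{eq:H}
H'=Z'\beta+Z(1+d)-z,\qquad H''=Z''\beta+2Z'(1+d)-Z\ge1+2d-3d^2\ge1 .
\end{equation}
The choices $s=0$ and $\beta=0$ give
\[
z\le U(t):=1+t+\frac{t^2}{2(1-t)},\qquad z\le\frac1{2-\sqrt2}<1.708 .
\]
Also $z\ge1+t$, which amounts to $Z\beta-s+td\ge0$ for all $s$. This follows from $Z\ge1$ if $\beta\ge0$, and from $Z\le2$ if $\beta<0$. Hence $H'(0)<0<H'(t)$, so the minimizer is unique and interior. The equation $H'=0$ and the envelope theorem give \eqref{eq:foc}, with $z$ in place of $Z(t)$.

Suppose $\beta\le0$ at the minimizer. Then $z\le Z(1+d)$, and we get the contradiction
\[
1=z(1-d)-Z\beta\le Z(1-s-d^2/2)\le(1+s+3s^2)(1-2s)<1.
\]
So $\beta>0$, and thus $d<\sqrt2-1$. Put $w=z'-Z=(z-Z)/(1-d)$. Then $d\le w\le1.211$ and $z\le z'\le2.211$, and $z,z'\to1$ as $t\to0$.

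If $Z$ is $C^2$ on $(0,\frac12]$, so is $z$ by the implicit function theorem. Differentiating gives $\phi'=(w+Z'd)/H''$ and
\[
(1-d)z''=Z+2w-\frac{(w+Z'd)^2}{H''}.
\]
Thus $z''\le(2z'-1)/(1-d)<6$. Since $H''\ge Z'+2Z'd$, Cauchy--Schwarz bounds the fraction by $w^2/Z'+Z'd/2\le1.22w+1.125d$. Therefore $(1-d)z''\ge1-d$, and the class is preserved. The claims about the minimizer used only \eqref{eq:class}, so they hold for the fixed point.
\end{proof}

Write $z_0=Z(\frac12)$, $\omega=Z'(\frac12)$ and $d_0=\frac12-\phi(\frac12)$. Let $s_*$ attain the minimum in \eqref{eq:K}, and put
\[
T(s)=1-\tfrac12(1-s)^2,\qquad b(s)=1+Z(s)T(s)-(1-s)Z(s)-Ks .
\]
Then $b\ge0$ and $b(s_*)=0$.

\begin{lemma}\label{lem:num}
The following bounds hold:
\begin{gather*}
1.6968\le z_0\le1.6972,\qquad 0.337\le d_0\le0.341,\qquad 1.96\le\omega\le1.969,\\
0\le2+\tfrac34z_0-K\le4\cdot10^{-5},\qquad 0.497\le s_*<\tfrac12,\qquad b'(\tfrac12)\le0.0114 .
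\end{gather*}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:Z}, we have $e^s\le Z(s)\le U(s)$ and $Z(s)\le Z'(s)\le U(s)+(U(s)-1)s/(1-s)$. Take $t=\frac12$. The choice $s=0.16$ gives $z_0\le1.69714$.

The function $1+e^s\beta-1.6968(1-d)$ has second derivative at least $1$, as in \eqref{eq:H}. At $s=0.163$ its value exceeds $4\cdot10^{-5}$ and its derivative lies in $(0,0.002)$. So it is positive everywhere. Since $\beta>0$ at the minimizer, $z_0\ge1.6968$.

The expression $Z'\beta+Z(1+d)$ is at most $1.6962$ at $s=0.159$ and at least $1.6987$ at $s=0.163$. Hence $\phi(\frac12)$ lies between these points. The bounds on $\omega$ now follow from \eqref{eq:foc}, using $e^{0.159}\le Z(\phi(\frac12))\le U(0.163)$.

Next, $b''=Z''(s-(1-s)^2/2)+2Z'(2-s)-Z$. This is at least $-3+(1+s)(3-2s)\ge0$ on $[0,\frac12]$, is positive on $[\frac12,1]$, and is at least $4$ on $[0.49,0.5]$. Let $b_0$ be $b$ with $K$ replaced by $K_0=2+\frac34z_0$. Then $b_0(\frac12)=0$ and $b_0'(\frac12)=\frac38\omega+\frac34z_0-2\in[0.007,0.0113]$. Hence $b_0\ge-0.0113^2/8$ everywhere, and $b_0\ge0$ outside $[0.494,0.5]$. This gives $0\le K_0-K\le4\cdot10^{-5}$. So $0<b'(\frac12)\le0.0114$, and $0<\frac12-s_*\le0.0114/4$.
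\end{proof}

In particular, $0.6944<\alpha^*<0.6945$. For $0\le x\le\frac12$ put $\zeta(x)=z_0-Z(\frac12-x)$, which is concave. We will also use the following consequences, where $z_*=Z(s_*)$ and $T_*=T(s_*)$:
\begin{gather*}
1.5756\le K-z_0\le1.5758,\qquad 0.591\le\lambda\le0.596,\qquad 1.39x\le\zeta(x)\le\omega x,\\
1.69\le z_*\le z_0,\qquad Z'(s_*)\ge1.94,\qquad 0.873\le T_*\le\tfrac78 .
\end{gather*}

\section{Stopping Early Cannot Hurt}\label{sec:early}
The quantity $Q(t)$ is the counterpart of $I$ for a process that is cut off at time $t$ and paid $\theta(t)$ if it is still running.

\begin{proposition}\label{prop:Q}
$Q(t)\ge0$ for every $t\in[0,1]$.
\end{proposition}
\begin{proof}
Define
\begin{equation}\label{eq:Q1}
\begin{split}
Q_1(t)&=\int_0^t\bigl[(1-P_{[n]})(\bar z-Z')+g_{[n]}\bigr]\\
&=1-Z(t)+\bar z\bigl(t-\tfrac12\E x^2\bigr)+\E\bigl[x\,(Z(t)-Z(t-x))\bigr],
\end{split}
\end{equation}
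where $x=(t-s_{[n]})^+$. Fix $t\le\frac12$ and write
\[
P=\E x,\quad \bar s=t-P,\quad v=\operatorname{Var}x,\quad \rho=g_{[n]}(t),\quad \gamma=\E Z(t-x)-Z(\bar s).
\]
By \eqref{eq:class}, $0\le\gamma\le3v$, and the covariance of $x$ and $Z(t)-Z(t-x)$ is at least $v$. Also $\bar z\ge\E Z(t-x)$, and $\E Z(t-x)\le1+1.4\bar s$ by convexity. Substituting in \eqref{eq:Q1} gives
\begin{equation}\label{eq:jensen}
Q_1(t)\ge H_t(\bar s)+\gamma(\bar s-\tfrac12P^2)+v(\tfrac12-0.7\bar s)\ge H_t(\bar s)+\tfrac34\gamma\bar s\ge0 .
\end{equation}
By Lemma~\ref{lem:merge}, the ratio $N=S/(1-P_{[n]})$ is non-increasing on $[0,\frac12]$, and there $Y\ge g_{[n]}/(1-P_{[n]})$. Integration by parts yields
\begin{equation}\label{eq:parts}
Q(t)\ge\int_0^tN\,dQ_1=N(t)Q_1(t)+\int_0^tQ_1\,(-dN)\ge N(t)Q_1(t)\ge0 .
\end{equation}

It remains to treat $t>\frac12$. From now on $P,\bar s,v,\rho,\gamma$ refer to time $\frac12$. We have
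\[
\bar z=z_0-\rho+\omega\int_{1/2}^1(1-p_{[n]}),\qquad Y(t)\ge\frac\rho{1-P}+\omega\int_{1/2}^tp_{[n]}.
\]
Thus $\bar z+Y(t)-\omega\ge\omega(t-\frac12)-\Gamma$, where $\Gamma=(\omega-z_0-\rho P/(1-P))^+$. Hence $Q(t)\ge Q(\frac12)-S(\frac12)\Gamma^2/(2\omega)$. By \eqref{eq:parts}, it suffices to prove
\begin{equation}\label{eq:Gamma}
Q_1(\tfrac12)\ge(1-P)\Gamma^2/(2\omega).
\end{equation}

Put $\delta=(d_0-P)^+\le\bar s$. By \eqref{eq:foc}, $\omega-z_0=\zeta(d_0)d_0/(1-d_0)$. So $(1-P)(\omega-z_0)-\zeta(P)P$ is nonpositive for $P\ge d_0$. For $P<d_0$ we have $\zeta(P)\ge\zeta(d_0)P/d_0$, and the same expression is at most $(\omega-z_0)\delta(2-d_0)/d_0\le1.35\delta$. Since $\rho=\zeta(P)-\gamma$, we obtain $(1-P)\Gamma\le1.35\delta+\gamma P$.

Now use $\gamma\le3v\le3\bar sP$, and $P\le0.341$ whenever $\delta>0$. This gives
\[
\frac{(1-P)\Gamma^2}{2\omega}\le0.71\delta^2+\gamma\,\frac{1.4\bar s+0.75\bar s}{2\omega}\le\tfrac34\delta^2+\tfrac34\gamma\bar s .
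\]
On $[\phi(\frac12),\frac12]$, equation \eqref{eq:H} gives $H_{1/2}''\ge(1+s)(2-2s)\ge\frac32$. So $H_{1/2}(\bar s)\ge\frac34\delta^2$, and \eqref{eq:Gamma} follows from \eqref{eq:jensen}.
\end{proof}

The proposition allows us to lower both rates freely.

\begin{lemma}[Comparison]\label{lem:comp}
Let $0\le\hat\eta\le\eta$ and $0\le\hat Y\le Y$, and let $\hat S(t)=\exp(-\int_0^t\hat\eta)$. If
\[
\hat I=\int_0^1\hat S\,(\bar z+\hat Y-Z')-\lambda\hat S(1)
\]
is nonnegative, then $I\ge0$.
\end{lemma}
\begin{proof}
If $\hat S(1)=0$, then $S(1)=0$ and $I=Q(1)\ge0$. Otherwise let $G(t)=\int_t^1\hat S(\bar z+\hat Y-Z')-\lambda\hat S(1)$. Then $G(0)\ge0>G(1)$. Let $t_0$ be the last zero of $G$. The ratio $N=S/\hat S$ is non-increasing, so
\[
I-Q(t_0)\ge\int_{t_0}^1N\,(-dG)+N(1)G(1)=\int_{t_0}^1G\,dN\ge0 .
\]
Proposition~\ref{prop:Q} completes the proof.
\end{proof}

\section{$(\alpha^*\approx0.6944)$-Competitive Ratio Using $n$ Thresholds}\label{sec:main}
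We compare every instance with one that has two variables. We first compute $I$ for two variables. We then give one lemma for balanced partitions and one for a dominant variable, and show that one of them always applies.

\subsection{Two Variables}
Take deterministic entry times $s_1\le s_2$, put $r=1-s_2$, and replace $\bar z$ by a constant $c$. As in Proposition~\ref{prop:red}, $I$ equals $1+c\,\E\min(\sigma,1)-\E Z_\sigma$. Here $Z_\sigma$ is the value of $Z$ at the accepted entry time, or $K$ if nothing is accepted.

The second variable prevents a failure with probability $s_1r$ and displaces the first with probability $r^2/2$. It reduces $\E\min(\sigma,1)$ by $m=s_1r^2/2+r^3/6$. So $I$ equals
\begin{equation}\label{eq:two}
1+cT(s_1)-(1-s_1)Z(s_1)-Ks_1+D_c(s_1,s_2),
\end{equation}
where
\[
D_c(s_1,s_2)=(K-Z(s_2))s_1r-(Z(s_2)-Z(s_1))\frac{r^2}2-cm .
\]
For two independent random entry times, $I$ is the expectation of \eqref{eq:two}.

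Suppose $s_2\ge\frac12$, and let $x=\frac12-s_1$, which may have either sign. Put $R(x)=Z(\frac12-x)-z_0+\omega x\in[0,0.29]$. Then
\begin{equation}\label{eq:D}
D_c=C_c(r)-x\,k_c(r)+R(x)\frac{r^2}2,
\end{equation}
where
\[
C_c(r)=\frac{\lambda r}2+\frac{(\omega-c)r^2}4+\frac{(3\omega-c)r^3}6,\qquad k_c(r)=\lambda r+\frac{(3\omega-c)r^2}2 .
\]
We compare these polynomials with
\[
h(r)=\tfrac34r+\tfrac52r^2\qquad(0\le r\le\tfrac12),
\]
which increases from $0$ to $1$. For $1.69\le c\le3\omega$,
\begin{equation}\label{eq:h}
C_c(r)\ge\Bigl(0.247-\frac{(c-z_0)^+}{12}\Bigr)h(r),\qquad 0\le k_c(r)\le0.823\,h(r).
\end{equation}
Indeed, $C_{z_0}(r)-0.247h(r)\ge r(0.11025-0.5518r+0.697r^2)\ge0$, and $r^2/4+r^3/6\le h(r)/12$. The ratio $k_c/h$ is monotone in $r$, so the last bound is checked at the endpoints.

For $G\subseteq[n]$ define
\[
x_G=(\tfrac12-s_G)^+,\qquad r_G=\min(1-s_G,\tfrac12),\qquad a_G=\E h(r_G),
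\]
and put $f=1-a_{[n]}$. For disjoint sets $A$ and $B$, independence gives
\begin{equation}\label{eq:a}
\E h(\min(r_A,r_B))\ge a_Aa_B,\qquad 1-a_{A\cup B}\ge(1-a_A)(1-a_B).
\end{equation}
For $t\ge\frac12$ write $P_G^+(t)=\int_{1/2}^tp_G$. Lemma~\ref{lem:merge} with $a=\frac12$ shows that
\begin{equation}\label{eq:restart}
\sum_{i\in G}\frac{p_i}{1-P_i}\ge\frac{p_G}{1-P_G^+},\qquad
\sum_{i\in G}\frac{g_i}{1-P_i}\ge\sum_{i\in G}\frac{g_i(\frac12)}{1-P_i(\frac12)}+\frac{\omega P_G^+}{1-P_G^+}.
\end{equation}

\subsection{Two Balanced Groups}
\begin{lemma}\label{lem:bal}
If a partition $[n]=A\cup B$ satisfies $a_Aa_B+0.9f\ge0.44$, then $I\ge0$.
\end{lemma}
\begin{proof}
Put $x=x_{[n]}$ and $u=(s_{[n]}-\frac12)^+$, and let $P=\E x$, $\rho=\E\zeta(x)$ and $\Delta=\E u$. Then $\bar z=z_0-\rho+\omega\Delta$ and $f=\E[3.25u-2.5u^2]$.

We apply Lemma~\ref{lem:comp}. On $[0,\frac12]$ we merge all variables. On $[\frac12,1]$ we use \eqref{eq:restart} for $A$ and for $B$, together with $Y(\frac12)\ge\rho/(1-P)$. This gives $\hat I=Q_1(\frac12)+(1-P)W$. Here $W$ is the contribution of $[\frac12,1]$ for two variables with entry times $\max(s_A,\frac12)$ and $\max(s_B,\frac12)$, and with
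\[
c=\bar z+\frac\rho{1-P}=z_0+\omega\Delta+\frac{\rho P}{1-P}\in[z_0,z_0+1.7].
\]
Subtracting the contribution $1+c/2-z_0$ of $[0,\frac12]$ from \eqref{eq:two}, we get
\[
W=\tfrac38c-\tfrac12(K-z_0)-\tfrac12(2\omega-c)\E[u-u^2]-\lambda\Delta+\E D_c .
\]
By \eqref{eq:D}, \eqref{eq:h} and \eqref{eq:a}, we have $\E D_c\ge(0.247-(c-z_0)/12)(0.44-0.9f)^+$. Put $q=1-z_0/2\ge0.1514$. Since $K\le2+\frac34z_0$ and $\frac38-\frac{0.44}{12}>0.338$,
\[
W\ge-q+0.338(c-z_0)+0.247(0.44-0.9f)-(\omega-\tfrac12z_0)\E[u-u^2]-\lambda\Delta .
\]
We combine this with \eqref{eq:Q1}, and use $P^2\le\E x^2\le P/2$ and $\rho\ge1.39P$. The result is
\begin{align*}
\hat I\ge{}&\E F(x)+0.469P^2+0.695P^3+0.247(1-P)(0.44-0.9f)\\
&+\Delta\bigl(0.98-0.49P-1.047(1-P)\bigr)+1.111(1-P)\E u^2,
\end{align*}
where $F(x)=qx-(\frac12-x)\zeta(x)-z_0x^2/2$.

Since $Z(s)\ge e^s$, we have $F(x)\ge0.1514x-(\frac12-x)(1.6972-e^{1/2-x})-0.8486x^2$. The right side is convex, and its tangent at $x=0.2$ gives $F(x)\ge-0.0588-0.2457x$. When $u>0$ we have $x=0$ and $F(x)=0$. Therefore
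\begin{equation}\label{eq:last}
\hat I\ge\psi(P)+\E\Bigl[\mathbf 1_{u>0}\bigl(0.0588-(0.79-1.27P)u+1.666(1-P)u^2\bigr)\Bigr],
\end{equation}
where $\psi(P)=0.04988-0.35438P+0.469P^2+0.695P^3$.

The tangents of $\psi$ at $\frac18$ and $\frac14$ show that $\psi(P)\ge0.039(1-P/0.19)^+$. So it suffices that, for all $u\ge0$,
\[
0.039(1-P/0.19)^++0.0588-(0.79-1.27P)u+1.666(1-P)u^2\ge0 .
\]
This expression is piecewise linear in $P$, so we need only check $P=0$, $0.19$ and $0.5$. The three discriminants are negative, because $0.625<0.651$, $0.302<0.317$ and $0.025<0.195$. Hence \eqref{eq:last} is nonnegative.
\end{proof}

\subsection{One Dominant Variable}
\begin{lemma}\label{lem:dom}
Let $A$ consist of one variable and let $B=[n]\setminus A$. If $a_A\ge\frac12$ and $a_B\le0.44$, then $I\ge0$.
\end{lemma}
\begin{proof}
In Lemma~\ref{lem:comp} we keep $A$ unchanged. We merge $B$ on $[0,\frac12]$ and restart it at time $\frac12$ by \eqref{eq:restart}. Let $s_1\le s_2$ be $s_A,s_B$ in sorted order, and let $I_2$ be the expectation of \eqref{eq:two} with $c=\bar z$. Write
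\[
y_G=(s_*-s_G)^+,\qquad \pi=\Pr[s_B\le\tfrac12]\le0.44,
\]
and define
\begin{gather*}
P=\E(s_*-s_1)^+,\qquad \Delta=\E(s_1-s_*)^+,\qquad v=\E\bigl((s_1-s_*)^+\bigr)^2,\\
\rho=\E(z_*-Z(s_1))^+,\qquad \xi=\E(Z(s_1)-z_*)^+ .
\end{gather*}
Then $\bar z-z_*=\xi-\rho$, and
\[
1.38P\le\rho\le1.97P,\qquad 1.94\Delta\le\xi\le1.97\Delta .
\]
Moreover $\Delta\le0.253$, because $a_A\ge\frac12$ and $1-h(\frac12-u)\ge2u$.

\medskip\noindent\emph{Step 1: the cost of the restart.}
Let $\delta=\E x_B$. After time $\frac12$, the restart increases the survival factor $1-P_B$ by $\delta P_B^+$. It decreases $g_B$, the product of this factor and the surplus rate of $B$, by $(g_B(\frac12)+\omega\delta)P_B^+\le2\omega\delta P_B^+$. Therefore
\[
I_2-\hat I\le\delta\Lambda+\rho\delta\int_{1/2}^1P_B^+,
\]
where
\[
\Lambda=\int_{1/2}^1P_B^+\chi+\lambda P_B^+(1)(1-P_A(1)),\qquad \chi=(3\omega-z_*)(1-P_A)-g_A .
\]
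The quantity $\Lambda$ is bilinear in the laws of $s_A$ and $s_B$, so we bound it for deterministic entry times. First let $s_A\ge\frac12$, and put
\[
J_1=\int_{1/2}^1(t-\tfrac12)\chi\,dt=\frac{3\omega-z_*}8-(4\omega-z_*)\Bigl(\frac{r_A^2}4-\frac{r_A^3}6\Bigr),\qquad J_2=\frac{\lambda(1-r_A)}2 .
\]
The function $P_B^+(t)-4r_B^2(t-\frac12)$ has integral zero on $[\frac12,1]$ and changes sign at most once, from negative to positive. Since $\chi$ is non-increasing, $\Lambda\le4r_B^2J_1+2r_BJ_2$.

From $z_*\le\omega$ we get $J_1\ge(1-r_A)(3\omega-z_*)/8$, and so $J_2\le\frac35J_1$. As $h(r)=\frac58\cdot4r^2+\frac38\cdot2r$, it follows that $\Lambda\le h(r_B)(J_1+J_2)$. Also $J_1+J_2\le0.823-0.39h(r_A)$. To see this, note that $J_1+J_2=k_{z_*}(\frac12)-r_A\,j(r_A)$ for a concave quadratic $j$, and that $j(r)\ge0.39(\frac34+\frac52r)$ at $r=0$ and $r=\frac12$.

Moving $s_A$ from $\frac12$ to $\frac12-x_A$ lowers $\Lambda$ by at least
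\[
x_A\bigl((3\omega-z_*+1.39)r_B^2/2+\lambda r_B\bigr)\ge0.78x_Ah(r_B).
\]
So in all cases $\Lambda\le h(r_B)(0.823-0.39h(r_A)-0.78x_A)$, and the last factor is positive. Finally, $\int_{1/2}^1P_B^+=\E r_B^2/2\le a_B/8$ and $\delta\le P+0.003\pi$. We conclude that
\begin{equation}\label{eq:cost}
I_2-\hat I\le0.44\,\E\bigl[x_B(0.823-0.39h(r_A))\bigr]-0.343\,\E[x_Ax_B]+0.055\rho(P+0.003\pi).
\end{equation}

\medskip\noindent\emph{Step 2: linearization at $s_*$.}
Let $\ell(s)=b(s)-(Z(s)-z_*)(T(s)-T_*)$. Set $c=z_*+0.04$ and $L=\ell(s_1)+D_c(s_1,s_2)$. With $\bar m=\E m$, equation \eqref{eq:two} gives
\begin{equation}\label{eq:lin}
I_2=\E L+0.04\bar m+M,\qquad M=(\rho-\xi)\bigl(T_*-\E T(s_1)+\bar m\bigr).
\end{equation}
We have $\ell(s_*)=\ell'(s_*)=0$. Let $R_*\ge0$ be the excess of $Z$ over its tangent at $s_*$. Direct expansion gives
\[
\ell(s)=(Z'(s_*)-\tfrac12z_*)(s-s_*)^2+R_*(s)(T_*-1+s).
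\]
Hence $\ell(s)\ge1.09(s-s_*)^2$ for $s\ge0.13$. Expanding instead at $\frac12$, and using $b'(\frac12)\le0.0114$, gives
\[
\ell(\tfrac12-x)\ge1.111x^2-0.012x+R(x)(T_*-\tfrac12-x)\qquad(x\ge0).
\]
Suppose $s_1=\frac12-x\le\frac12\le s_2=1-r$, and write $h=h(r)$. We have $r^2/2\ge\frac18-0.16(1-h)$. So the total coefficient of $R(x)$ in the resulting bound on $L$ is at least $-0.002-(1-h)(x-0.34)^+$. By \eqref{eq:D} and \eqref{eq:h},
\begin{equation}\label{eq:L}
L\ge hL_1(x)+(1-h)L_0(x),
\end{equation}
where
\[
L_1(x)=1.111x^2-0.835x+0.243,\qquad L_0(x)=1.111x^2-0.012x-0.0006-0.29(x-0.34)^+ .
\]

Suppose instead that $s_2=\frac12-y\le\frac12$, and again write $s_1=\frac12-x$. Then
\begin{align*}
D_c(s_1,s_2)-D_c(s_1,\tfrac12)={}&s_1\bigl[(K-z_0)y+\zeta(y)(\tfrac12+y)-\tfrac c2y(1+y)\bigr]-\tfrac12\zeta(x)y(1+y)\\
&+\tfrac12\zeta(y)(\tfrac12+y)^2-\tfrac c6y(\tfrac34+\tfrac32y+y^2).
\end{align*}
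Use $\zeta(y)\ge1.39y$ and $\zeta(x)\le0.6972-s_1$. The right side is then at least
\[
y\,(1.46s_1-0.393-0.088y+0.405y^2)\ge y\,(1.46s_1-0.4)\ge-0.8xy .
\]
Together with \eqref{eq:L} for $h=1$, this gives
\begin{equation}\label{eq:both}
L\ge L_1(\max(x_A,x_B))-0.8x_Ax_B\qquad\text{if }s_A,s_B\le\tfrac12 .
\end{equation}

\medskip\noindent\emph{Step 3: a lower bound on $\E L$.}
If $s_B>\frac12$, then $L\ge1.09((s_1-s_*)^+)^2$. For $s_1\ge0.21$ this holds because $D_c\ge0$ by \eqref{eq:D} and \eqref{eq:h}. For $s_1<0.21$ it follows from \eqref{eq:L}, since $L_0$ and $L_1$ are positive for $x\ge0.29$.

For the case $s_B\le\frac12$, define $\nu(x)=(0.3622x+0.002-L_0(x))^+$. We claim that
\begin{equation}\label{eq:nu}
L_1(x')\ge0.1906x+0.002+\nu(x)\qquad(0\le x\le x'\le\tfrac12).
\end{equation}
If $\nu(x)=0$, this holds because $1.111x'^2-1.0256x'+0.241$ has negative discriminant. If $\nu(x)>0$, the right side is $0.5528x+0.004-L_0(x)\le0.077$, whereas $L_1\ge0.086$.

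By \eqref{eq:L}, \eqref{eq:both} and \eqref{eq:nu}, whenever $s_B\le\frac12$ we have
\[
L\ge0.44x_B(0.823-0.39h(r_A))+(2h(r_A)-1)\nu(x_B)+0.002-0.8x_Ax_B .
\]
The second term has nonnegative expectation, by independence and $a_A\ge\frac12$. In this case also $(s_1-s_*)^+\le0.003$. Hence
\[
\E L\ge1.09v+0.44\,\E\bigl[x_B(0.823-0.39h(r_A))\bigr]+0.0019\pi-0.8\,\E[x_Ax_B].
\]
We combine this with \eqref{eq:cost} and \eqref{eq:lin}. Since $\rho\le0.7$ and $\E[x_Ax_B]\le\E y_A\E y_B+0.003\pi$, the terms in $\pi$ have a nonnegative sum. Thus
\begin{equation}\label{eq:rest}
\hat I\ge M+1.09v+0.04\bar m-0.055\rho P-0.457\,\E y_A\E y_B .
\end{equation}

\medskip\noindent\emph{Step 4: the quadratic terms.}
Expanding $T$ at $s_*$ gives
\[
T_*-\E T(s_1)=w-(1-s_*)\Delta+v/2,\qquad\text{where }0.5P\le w\le0.753P .
\]
In $M+1.09v$ the coefficient of $v$ is at least $1.09-\xi/2\ge0.84$, and $v\ge\Delta^2$. With $w'=w+\bar m$, minimizing over $\Delta$ gives
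\[
M+1.09v\ge\rho w'-(0.503\rho+1.97w')\Delta+1.81\Delta^2\ge0.726\rho w'-0.035\rho^2-0.537w'^2 .
\]
The terms containing $\bar m$ equal $\bar m(0.726\rho-1.074w-0.537\bar m)$. We always have $m\le h(r_B)/6$, so $\bar m\le0.44/6$, and these terms are at least $-0.04\bar m$.

The expression $0.726\rho w-0.035\rho^2-0.537w^2-0.055\rho P$ is concave in $\rho$ and in $w$ separately. At the four corners of $[1.38P,1.97P]\times[0.5P,0.753P]$ it is at least $0.22P^2$. Finally, $P\ge\E y_B+0.56\,\E y_A$, so $0.22P^2\ge0.49\,\E y_A\E y_B$. Hence \eqref{eq:rest} is nonnegative.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We first prove $I\ge0$. Suppose that some variable has $a_i\ge\frac12$. Let $A=\{i\}$ and let $B$ be the rest. If $a_B\le0.44$, Lemma~\ref{lem:dom} applies. Otherwise \eqref{eq:a} gives
\[
a_Aa_B+0.9f\ge a_Aa_B+0.9(1-a_A)(1-a_B)\ge0.44,
\]
as one checks at the corners of $[\frac12,1]\times[0.44,1]$. So Lemma~\ref{lem:bal} applies.

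Now suppose that every $a_i$ is less than $\frac12$. Then $f>0$ by \eqref{eq:a}. We may assume $f<\frac12$, since otherwise every partition satisfies Lemma~\ref{lem:bal}. Put $y=f^{1/3}$, let $A$ be an inclusion-minimal set with $1-a_A\le y$, and let $B$ be the rest. If $|A|\ge2$, minimality and \eqref{eq:a} give $1-a_A\ge y^2$. Thus $1-y\le a_A\le\max(\frac12,1-y^2)$. By \eqref{eq:a} again,
\[
a_Aa_B+0.9f\ge a_A-\frac{fa_A}{1-a_A}+0.9f .
\]
The right side is concave in $a_A$. At $1-y$ and at $1-y^2$ it equals $1-y-y^2+1.9y^3\ge0.448$. At $\frac12$ it equals $0.5-0.1f\ge0.45$. So Lemma~\ref{lem:bal} applies. Proposition~\ref{prop:red} now proves the guarantee for Algorithm Optimal Thresholds.

\paragraph{Deterministic Thresholds.}
Let $n$ be large and put $\mu=\sqrt\varepsilon$. By the Dvoretzky--Kiefer--Wolfowitz inequality \cite{Massart}, with probability at least $1-2/n^2$ the $k$th arrival time is within $\varepsilon$ of $k/n$ for every $k$. On this good event, the deterministic rule accepts a variable only if $T_i\ge s_i$. It accepts any variable that it reaches with $s_i=0$ or $T_i\ge s_i+2\varepsilon$.

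Replace each entry time above $1-\mu$ by $1$. This changes $\bar z$ by $O(\mu)$. Let $\sigma$, $V$, $S$ and $Y$ refer to the modified entry times, and let $\sigma'$ be the first arrival with $T_i\ge s_i+2\varepsilon$. On the good event, the truncated reward of the deterministic rule is at least
\[
\theta(\sigma')\mathbf 1_{\sigma'\le1}+(V-\theta(\sigma))\mathbf 1_{\sigma\le1-\mu}-O(\varepsilon).
\]
Indeed, the rule stops by time $\sigma'$. If $\sigma\le1-\mu$, then either it stops at $\sigma$ or $V-\theta(\sigma)=O(\varepsilon)$.

We have $\Pr[\sigma'>t]=S(t-2\varepsilon)$. Also $\sum_iP_i\prod_{j\ne i}(1-P_j)\le1$ at all times, since this is the probability that exactly one active variable has arrived. Two bounds follow. First, $SY\le\omega$. Second, $\Pr[1-2\varepsilon<\sigma\le1]\le2\varepsilon/(\mu-2\varepsilon)$, because $(\mu-2\varepsilon)p_i(1-\mu)\le P_i(1-2\varepsilon)$. So the expected truncated reward is at least $\E V-O(\mu)$.

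Each variable is reached with probability at least $\E\min(\sigma,1)-\mu-2/n^2$, independently of its value. As in Proposition~\ref{prop:red}, the expected reward is therefore at least $\alpha^*+I/K-O(\mu)\ge\alpha^*-O(\mu)$. \qed

\section{No Thresholds Can Break the $\alpha^*$ Barrier}
\paragraph{Proof of Theorem~\ref{thm:hard}.}
For $0\le y\le x<1$, consider the following instance. One variable equals $x$, and $n-2$ variables equal $y$. The last is a rare prize, equal to $x+n(1-x)$ with probability $1/n$ and to zero otherwise. Then $\OPT=1$.

Fix a realization of the thresholds, and let $u(x)$ be the fraction of steps at which $x$ would be rejected. Up to $O(1/n)$, the prize contributes at most $1-x$ times the probability that it is reached. For $y=0$, the reward is thus at most
\begin{equation}\label{eq:B}
x(1-u(x))+(1-x)\,T(u(x))+O(1/n).
\end{equation}
Here we used that the prize is not reached if it and $x$ both fall on steps that accept $x$, with $x$ first.

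For $y>0$, let $t$ be the fraction of steps before the first one that accepts $y$, with $t=1$ if there is none. Let $d$ be the fraction of all steps that lie in this initial part and accept $x$. The reward is at most $y+d(x-y)+(1-x)(t-d^2/2)+O(1/n)$. This is non-decreasing in $d$ and in $t-d$, and we have $d\le u(y)-u(x)$ and $t-d\le u(x)$. So the reward is at most
\begin{equation}\label{eq:A}
y+(u(y)-u(x))(x-y)+(1-x)\Bigl(u(y)-\tfrac12(u(y)-u(x))^2\Bigr)+O(1/n).
\end{equation}
Both bounds are concave in the values of $u$. By Jensen's inequality they hold for random thresholds, with $u$ replaced by its expectation.

Define $v_0=s_*$, $v_{k+1}=\phi(v_k)$ and $x_k=\theta(v_k)$. The sequence $v_k$ decreases to zero, since a positive limit $v$ would give $Z'(v)v=0$ in \eqref{eq:foc}. Fix $j$ with $v_j<\epsilon/2$. Suppose that $n$ is large and that the ratio is at least $\alpha^*+\epsilon$.

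Take $x=x_0$ in \eqref{eq:B}. At $u(x_0)=v_0$ the main term equals $\alpha^*+b(s_*)/K=\alpha^*$, and its derivative is $-x_0+(1-x_0)(1-s_*)<0$. By concavity, $u(x_0)<v_0$.

Next take $(x,y)=(x_{k+1},x_k)$ in \eqref{eq:A}. At $(u(x),u(y))=(v_{k+1},v_k)$ the main term equals $\alpha^*+H_{v_k}(v_{k+1})/K=\alpha^*$. Its derivative in $u(y)$ is positive. By \eqref{eq:foc}, its derivative in $u(x)$ is $-Z'(v_{k+1})\beta/K<0$. By concavity, $u(x_k)<v_k$ implies $u(x_{k+1})<v_{k+1}$. Hence $u(x_j)<v_j$.

Finally take $x=y=x_j$ in \eqref{eq:A}. The reward is at most $x_j+v_j+O(1/n)<\alpha^*+\epsilon$, a contradiction. \qed

\end{document}
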